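\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Vbar}{\bar V_{k,a_p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Reductions for slopes in $(1,2)$ via Wach modules]
{Reductions of crystalline representations of slopes in $(1,2)$ via Wach modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

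\begin{abstract}
We give a short proof of the theorem of Bhattacharya and Ghate on the mod $p$
reductions of two-dimensional crystalline representations of slope strictly
between $1$ and $2$. The argument works with polar parts of the Wach module and
applies to every odd prime. It uses no Local Langlands Correspondence and no
representation theory of $\mathrm{GL}_2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$. Up to twist, an irreducible two-dimensional crystalline
representation of $G_{\Q_p}$ is determined by a weight $k$ and a trace of
Frobenius $a_p$, whose valuation is called the slope. Its reduction mod $p$ was
computed for small weights in \cite{Edi92,Br03}, for slopes which are large
compared with the weight in \cite{BLZ04,BL22}, and for slopes in $(0,1)$ in
\cite{BG09,BG13}. Bhattacharya and Ghate \cite{BhG15}, extending \cite{GG15},
treated the slopes in $(1,2)$. We give a new proof of their theorem.

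Normalize the valuation $v$ of $\bar\Q_p$ by $v(p)=1$. Take $k\ge2$, and take
$a_p$ of positive valuation in a finite extension $E$ of $\Q_p$. Let
$D=Ee_1\oplus Ee_2$ be the filtered $\ph$-module with
\[
\ph e_1=p^{k-1}e_2,\qquad \ph e_2=-e_1+a_pe_2,
\]
whose filtration jumps at $0$ and $k-1$ and has $\Fil^{k-1}D=Ee_1$. The
crystalline representation $V_{k,a_p}$ is defined by
$D_{\mathrm{cris}}(V_{k,a_p}^*)=D$, and $\Vbar$ is its semisimplified reduction
over $\bar\F_p$.

We write $\chi$ for the cyclotomic character, $\omega$ for its reduction, and
$\omega_2$ for a fundamental character of level $2$. Note that
$\det\Vbar=\omega^{k-1}$. For $(p+1)\nmid n$, we write $\ind(\omega_2^n)$ for the
unique representation of $G_{\Q_p}$ which has determinant $\omega^n$ and equals
$\omega_2^n\oplus\omega_2^{pn}$ on inertia. It is irreducible. Finally, $\unr(x)$
is the unramified character with value $x$ on a geometric Frobenius.

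\begin{theorem}[Bhattacharya--Ghate]\label{main}
Suppose that $p\ge3$, $k\ge 2p+2$ and $1<v(a_p)<2$. Put $r=k-2$, and let
$b\in\{2,\dots,p\}$ be congruent to $r$ mod $(p-1)$. If $b=3$ and
$v(a_p)=\frac32$, suppose in addition that
\begin{equation}\tag{$\star$}\label{hyp}
v\Bigl(a_p^2-\tbinom{r-1}{2}(r-2)p^3\Bigr)=3 .
\end{equation}
Then $\Vbar$ is given by the following list:
\begin{align*}
b=2:&\quad\begin{cases}
\ind(\omega_2^{b+1})&\text{if } p\nmid r(r-1),\\
\ind(\omega_2^{b+p})&\text{if } p\mid r(r-1),\end{cases}\\
3\le b\le p-1:&\quad\begin{cases}
\ind(\omega_2^{b+1})&\text{if } p\mid r-b,\\
\ind(\omega_2^{b+p})&\text{if } p\nmid r-b,\end{cases}\\
b=p:&\quad\begin{cases}
\unr(\sqrt{-1})\,\omega\oplus\unr(-\sqrt{-1})\,\omega&\text{if } p^2\mid r-b,\\
\ind(\omega_2^{b+p})&\text{if } p^2\nmid r-b.\end{cases}
\end{align*}
\end{theorem}

We say that $r$ has \emph{type I} if it satisfies the upper condition in its
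brace, and \emph{type II} if it satisfies the lower one. For $b\ge3$, type I means
that $v(r-b)>v(b)$.

The proof in \cite{BhG15} uses the $p$-adic and mod $p$ Local Langlands
Correspondences and their compatibility \cite{BB10,Ber10}. It determines the
submodule of $\mathrm{Sym}^r\bar\F_p^2$ generated by the second monomial, finds
the Jordan--H\"older factors of a certain quotient, and removes all but one of
them by means of functions on the Bruhat--Tits tree built from binomial sums. The
later papers \cite{Ars21,BGV26} on higher slopes, and \cite{GR19} on slope
$\frac32$ without \eqref{hyp}, rely on the same correspondences.

Our proof stays on the Galois side. Apart from standard facts about tame inertia,
it uses only the basic properties of Wach modules stated in \S\ref{wach}. The
polar parts of the Wach module contain a natural lattice $\Theta$. To determine
$\Vbar$, it is enough to find one non-zero eigenvector $x$ for
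$\Gamma=\mathrm{Gal}(\Q_p(\mu_{p^\infty})/\Q_p)$ in the reduction $\bar\Theta$
which satisfies an equation $x=g\,\ph^2x$, with $g$ a power series of known
leading term (Proposition~\ref{criterion}). A Frobenius eigenvector in $D$ gives
two candidates $x_0$ and $x_1$, with a simple and a double pole. Because the slope
is less than $2$, they cannot both vanish in $\bar\Theta$.

The required equations all come from two exact identities
(Lemma~\ref{identities}). Reading these mod $p$ gives information about $x_1$
(\S\ref{b2}, \S\ref{b3}). Reading them mod $p^2$ gives information about $x_0$,
and separates the two types (\S\ref{second}). Theorem~\ref{main} is the union of
Theorems~\ref{thmII}, \ref{thmI} and \ref{thmred}.

\begin{remark}
Several of the ingredients have antecedents.
\begin{itemize}
\item The module of polar parts is a version of Colmez's Kirillov model
\cite[Ch.~VI]{Col10}, and Wach modules were related to representations of the
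Borel subgroup in \cite{BB10}. The principle that the Borel action mod $p$ detects
the Galois representation underlies \cite{Ber10}; see also \cite{Em08}.
\item Lemma~\ref{identities} is a counterpart of Breuil's formula for the Hecke
operator \cite{Br03}, on which the computations of \cite{BhG15} are based. The
reduction to $x_0$ and $x_1$ is a counterpart of \cite[Rem.~4.4]{BG09}.
\item Reductions have been computed from Wach modules in \cite{BLZ04,BB05} and by
Yamashita and Yasuda \cite{Yas12}, and from Kisin modules in \cite{BL22}. Those
works construct the integral module explicitly. We need only its existence.
\end{itemize}
\end{remark}

\section{Basics}

The hypotheses of Theorem~\ref{main} are in force from now on. Let $\cO$ be the
ring of integers of $E$, with maximal ideal $\fm$ and residue field $\F$. Put
$h=k-1=r+1$.

\subsection{Wach modules}\label{wach}
Let $\Lambda=\cO[[T]]$ and $\bar\Lambda=\F[[T]]$, and let $\cR\subset E[[T]]$ be
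the ring of series converging on the open unit disc. These rings carry
$\cO$-linear actions of $\ph$ and $\Gamma$, with $\ph(1+T)=(1+T)^p$ and
$\gamma(1+T)=(1+T)^{\chi(\gamma)}$. Put $t=\log(1+T)$ and $q=\ph(T)/T$.

Choose a Galois stable $\cO$-lattice $L$ in $V_{k,a_p}^*$. Its Wach module $N$ is
a free $\Lambda$-module of rank $2$ with commuting semilinear actions of $\ph$ and
$\Gamma$. Put $\cN=\cR\otimes_\Lambda N$, $\bar N=N/\fm N$ and $\bar L=L/\fm L$.
We use the following results of \cite[\S\S II.1, II.2, III.4]{Ber04}; see
\cite{BLZ04} for the passage to coefficients in $E$.
\begin{enumerate}
\item[(W1)] The $\Lambda$-span of $\ph(N)$ contains $q^hN$. Moreover,
$\bar N[1/T]$ is Fontaine's $(\ph,\Gamma)$-module
$(\F_p((T))^{\mathrm{sep}}\otimes_{\F_p}\bar L)^{\ker\chi}$.
\item[(W2)] We have $D=\cN^\Gamma$ as $\ph$-modules. The map $D\to\cN/T\cN$ is
bijective, and takes $\Fil^iD$ onto the image of
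$\{x\in N[1/p]:\ph x\in q^iN[1/p]\}$.
\end{enumerate}

\begin{lemma}\label{e2}
We have $e_2\in q^h\cN$.
\end{lemma}

\begin{proof}
The subspace $\{x\in\cN:\ph x\in q^h\cN\}$ is $\Gamma$-stable and contains
$T^h\cN$. By (W2) it contains an element congruent to $e_1$ mod $T$. Now
$\cN/T^h\cN=\bigoplus_{i<h}t^iD$, and $\Gamma$ acts on the summands by distinct
characters. So the subspace contains $e_1$ itself, and $\ph e_1=p^he_2$.
\end{proof}

\subsection{Polar parts}
Let $\Lambda'$ be obtained from $\Lambda$ by inverting $\ph^n(T)$ for all
$n\ge0$, and put
\[
\Pi_0=(\Lambda'/\Lambda)\otimes_\Lambda N,\qquad \Pi=\Pi_0[1/p].
\]
The module $\Lambda'/\Lambda$ is the union of the finite free $\cO$-modules
$f^{-1}\Lambda/\Lambda$ for $f=\ph^n(T)^n$, each saturated in the next. Hence
$\Pi_0$ embeds in $\Pi$ and contains no $E$-line. Also
$\Pi_0/\fm\Pi_0=\bar N[1/T]/\bar N$. Since $\Lambda[1/p]/f=\cR/f$, we have
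$\Pi=(\Lambda'\otimes_\Lambda\cN)/\cN$. Thus $\Pi$ is an $\cR$-module with
semilinear actions of $\ph$ and $\Gamma$. Its elements are finite families of
polar parts of meromorphic sections of $\cN$ at the points $T=\zeta-1$, for
$\zeta\in\mu_{p^\infty}$. Define
\[
\Theta=\{x\in\Pi:\ph^nx\in\Pi_0\text{ for some }n\ge0\},\qquad
\bar\Theta=\Theta/\fm\Theta .
\]
Then $\Theta$ is a $\Gamma$-stable $\Lambda$-submodule which spans $\Pi$, and
$x\in\Theta$ if and only if $\ph x\in\Theta$. In particular, \emph{$\ph$ is
injective on $\bar\Theta$}. We write $\bar x$ for the class of $x\in\Theta$ in
$\bar\Theta$.

\begin{lemma}\label{bounded}
We have $T^h\Theta\subset\Pi_0$.
\end{lemma}

\begin{proof}
By induction it is enough to show that $T^h\ph x\in\Pi_0$ implies
$T^hx\in\Pi_0$. Fix a basis of $N$. Let $A$ be the matrix of $\ph$, and let $\xi$
be the coordinate vector of $x$. The entries of $T^hA\,\ph(\xi)$ lie in
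$\Lambda'/\Lambda$, and those of $q^hA^{-1}$ lie in $\Lambda$ by (W1). So the
entries of $q^hT^h\ph(\xi)=\ph(T^h\xi)$ lie in $\Lambda'/\Lambda$. The same then
holds for $T^h\xi$, because $\ph$ is injective on the reduction
$\F((T))/\F[[T]]$ of $\Lambda'/\Lambda$.
\end{proof}

\subsection{Recognizing the reduction}

\begin{prop}\label{criterion}
Let $x\in\bar\Theta$ be a non-zero vector on which $\Gamma$ acts by
$\omega^{-a}$. Suppose that $x=g\,\ph^2x$, where $g\in\bar\Lambda$ has leading term
$cT^{(p-1)j}$, with $c\in\F^\times$ and $j\ge0$ an integer. Put $n=a(p+1)-j$.
\begin{enumerate}
\item[(i)] If $(p+1)\nmid n$, then $\Vbar\cong\ind(\omega_2^n)$.
\item[(ii)] If $n=p+1$, $c=-1$ and $b=p$, then
$\Vbar\cong\unr(\sqrt{-1})\,\omega\oplus\unr(-\sqrt{-1})\,\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C\supset\F_p((T))^{\mathrm{sep}}$ be the tilt of $\mathbb C_p$, with its
valuation scaled so that $\val(T)=1$. By (W1), $\bar N[1/T]$ lies in
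$M=C\otimes_{\F_p}\bar L$, on which $G_{\Q_p}$ acts diagonally. Extend $\val$ to
$M$ by taking the minimum over the coordinates in an $\F_p$-basis of $\bar L$, and
put $M^+=\{d\in M:\val(d)>0\}$. The Frobenius $\ph$ of $C$ acts bijectively on $M$
and multiplies $\val$ by $p$.

The characteristic polynomial of $\ph$ on $N/TN$ is $Z^2-a_pZ+p^h$, so
$\ph^2\bar N\subset T\bar N$. The minimum $s$ of $\val$ on $\bar N$ therefore
satisfies $p^2s\ge s+1$, and so $\bar N\subset M^+$. Conversely, if
$d\in\bar N[1/T]\cap M^+$, then $\ph^id\to0$, so $\ph^id$ lies in the open
subgroup $\bar N$ of $\bar N[1/T]$ for large $i$. Hence the rule
$y\mapsto\ph^{-i}(\ph^iy\bmod\fm\Pi_0)$, for $y\in\Theta$ and $i$ large, defines
an injection $\bar\Theta\hookrightarrow M/M^+$. It commutes with $\ph$,
$\bar\Lambda$ and $G_{\Q_p}$.

Lift $x$ to $d\in M$. Then $d\notin M^+$ and $d-g\,\ph^2d\in M^+$. Thus
$\val(d)=(p-1)j+p^2\val(d)$, that is, $\val(d)=-j/(p+1)$. Choose $Y\in C$ with
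$Y^{p+1}=T$, and let $d_0\ne0$ be the reduction of $Y^jd$ in
$\bar\F_p\otimes_{\F_p}\bar L$. The hypotheses on $x$ become
\[
d_0=c\,\ph^2d_0,\qquad
\sigma d_0=\overline{(\sigma Y/Y)}^{\,j}\,\omega(\sigma)^{-a}d_0
\quad(\sigma\in G_{\Q_p}).
\]
Recall that $\bar\F_p\otimes_{\F_p}\bar L$ is the sum of the Frobenius conjugates
of $\bar\F_p\otimes_\F\bar L$.

(i) In the usual normalization $Y$ has valuation $p/(p^2-1)$. So on inertia,
$\sigma\mapsto\overline{\sigma Y/Y}$ is a fundamental character of level $2$, and
inertia acts on $d_0$ by $\omega_2^{-n}$ or $\omega_2^{-pn}$. These characters are
distinct and conjugate, so $\Vbar$ equals $\omega_2^n\oplus\omega_2^{pn}$ on
inertia. Its determinant is a power of $\omega$, necessarily $\omega^n$.

(ii) Here $Y^j=T^{a-1}$, so $d_0$ is a $G_{\Q_p}$-invariant vector of
$\bar\F_p\otimes_{\F_p}(\bar L\otimes\omega)$. An arithmetic Frobenius $\sigma$
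acts on this space by $\ph\otimes\sigma$. As $\ph^2d_0=-d_0$, we get
$(1\otimes\sigma^2)d_0=-d_0$. Thus $\sigma$ has an eigenvalue $\pm\sqrt{-1}$ on
the inertia invariants of $\bar L\otimes\omega$. The determinant of
$\bar L\otimes\omega$ is $\omega^{2-h}=1$, which gives the other constituent.
\end{proof}

\subsection{Some power series}
Let $[\lambda]$ be the Teichm\"uller lift of $\lambda\in\F_p$. With the convention
$0^0=1$, define elements of $\Z_p[[T]]$ by
\[
S_n=\sum_{\lambda\in\F_p}[\lambda]^n(1+T)^{-[\lambda]}\quad(n\ge0),\qquad
X=\frac{S_{p-2}}{1-p}=\sum_{i\equiv1\bmod(p-1)}\frac{t^i}{i!}.
\]
Then $X\in T+T^2\Lambda$, so $\Lambda=\cO[[X]]$, and leading terms in $X$ and in
$T$ agree. The torsion subgroup $\Delta$ of $\Gamma$ acts on $X$ by $\chi$. As
$\ph(X)$ is congruent to $X^p$ mod $p$ and to $pX$ mod $X^2$, we may write
\[
\ph(X)=X^p+pUX,\qquad U\in1+X\Lambda .
\]
Multiplying out the series for $X$ gives, for $n\ge1$,
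\begin{equation}\label{Xn}
X^n=t^n+\sum_{i\ge n+p-1}c_{n,i}\,\frac{t^i}{i!},\qquad c_{n,i}\in\Z .
\end{equation}
For $n\ge1$, the series $S_n$ depends only on $n$ mod $(p-1)$, and
$S_{p-1}=S_0-1$.

\begin{lemma}\label{S}
For $1\le n\le p-1$ we have $S_n\in X^{p-1-n}\Lambda^\times$. In
$\Lambda/(p,X^p)$ we have
\[
S_0=X^{p-1},\qquad S_{p-2}=X,\qquad XS_n=nS_{n-1}\quad(1\le n\le p-1).
\]
\end{lemma}

\begin{proof}
For $n\ge1$ we have $S_n=(p-1)\sum(-t)^i/i!$, summed over the $i\ge0$ with
$(p-1)\mid n+i$. Modulo $X^p$ we may replace $t$ by $X$. This leaves
$(p-1)(-X)^{p-1-n}/(p-1-n)!$ for $S_n$ if $1\le n\le p-2$, and
$p+X^{p-1}/(p-2)!$ for $S_0=S_{p-1}+1$. The lemma follows, using Wilson's theorem.
\end{proof}

\section{Some vectors in $\Theta$}

The roots of $Z^2-a_pZ+p^h$ have distinct valuations, so they lie in $E$. Let
$\alpha$ be the root with $v(\alpha)=v(a_p)$. Then $e=e_1-\alpha e_2$ satisfies
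$\ph e=\alpha e$. Since $a_p=\alpha+p^h/\alpha$ and $h\ge7$, we may replace $a_p$
by $\alpha$ in \eqref{hyp}. The hypothesis on the slope says that
\[
\eps=\alpha/p\qquad\text{and}\qquad\eta=p^2/\alpha
\]
both lie in $\fm$. Note that $\eps\eta=p$.

For $d\in D$ and $l\ge0$, let $\langle l,d\rangle\in\Pi$ have the polar part of
$l!\,t^{-l-1}d$ at $T=0$, and no other pole. The group $\Gamma$ acts on it by
$\chi^{-l-1}$. For $0\le l\le h$ and $0\le i\le r$, put
\[
m_l=\langle l,e\rangle,\qquad x_l=\frac{p^l}{\alpha}\,m_l,\qquad
w_i=\langle r-i,e_1\rangle,\qquad y_i=\frac{\alpha}{p^i}\,w_i .
\]
In particular
\[
m_0=\alpha x_0,\quad m_1=\eps x_1,\quad x_2=\eta m_2,\qquad
y_0=\alpha w_0,\quad y_1=\eps w_1,\quad w_2=\eta y_2 ,
\]
and Proposition~\ref{criterion} will apply to $\bar x_0$ with $a=1$ and to
$\bar x_1$ with $a=2$. From the definitions,
\begin{equation}\label{taction}
\frac{t^n}{n!}\,m_l=\binom ln m_{l-n},\qquad
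\frac{t^n}{n!}\,w_i=\binom{r-i}{n}w_{i+n}.
\end{equation}
Here and below, a term whose binomial coefficient is zero is omitted.

\begin{lemma}\label{identities}
For $0\le n\le h$ and $0\le i\le r$, we have
\begin{align}
m_n&=\sum_{l=0}^n\binom nl S_{n-l}\,\ph x_l,\label{A}\\
m_{r-i}&=w_i-\ph y_i.\label{B}
\end{align}
\end{lemma}

\begin{proof}
The poles of $\ph\langle l,d\rangle$ lie among the points $\zeta-1$ with
$\zeta^p=1$. At each of them $t$ is a local parameter, $1+T=\zeta\exp(t)$, and
$\ph\langle l,d\rangle$ has the polar part of $l!\,(pt)^{-l-1}\ph d$. So at
$\zeta-1$ the right side of \eqref{A} has the polar part of
\[
\frac1p\sum_{\lambda\in\F_p}\zeta^{-\lambda}\exp(-[\lambda]t)
\biggl(\sum_{l=0}^n\frac{([\lambda]t)^{n-l}}{(n-l)!}\biggr)\,n!\,t^{-n-1}e .
\]
The inner sum agrees with $\exp([\lambda]t)$ modulo $t^{n+1}$. Since
$\frac1p\sum_\lambda\zeta^{-\lambda}$ is $1$ for $\zeta=1$ and $0$ otherwise, we
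obtain \eqref{A}.

For \eqref{B}, put $l=r-i<h$. The polar parts of $\ph y_i$ at the same points are
those of $l!\,t^{-l-1}\alpha e_2$. By Lemma~\ref{e2} they vanish for
$\zeta\neq1$. So $\ph y_i=\langle l,\alpha e_2\rangle=w_i-m_l$.
\end{proof}

\begin{lemma}\label{normalize}
After multiplying $e_1$ and $e_2$ by a common scalar, all the vectors $m_l$,
$x_l$, $w_i$, $y_i$ lie in $\Theta$, and $\bar x_0$, $\bar x_1$ are not both zero.
\end{lemma}

\begin{proof}
We have $T^hm_h=h!\,m_0\ne0$, so $Ex_h\not\subset\Theta$ by Lemma~\ref{bounded}.
We can therefore scale so that $x_0,\dots,x_h$ lie in $\Theta$, but not all in
$\fm\Theta$. By \eqref{A} every $m_l$ lies in $\Theta$. Hence
$x_l=p^{l-2}\eta\,m_l\in\fm\Theta$ for $l\ge2$, and one of $\bar x_0$, $\bar x_1$
is non-zero.

Suppose that $w_i$ and $y_i$ are not both in $\Theta$. Take $c\in\fm$ of least
valuation such that $cw_i,cy_i\in\Theta$. By \eqref{B},
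$cw_i-\ph(cy_i)\in\fm\Theta$. As $v(\alpha)\ne i$, one of $cw_i$, $cy_i$ lies in
$\fm\Theta$. So both do, contrary to the choice of $c$.
\end{proof}

We fix this scaling, so that
\begin{equation}\label{small}
x_l,\ w_l\in p^{l-2}\fm\Theta\qquad(l\ge2).
\end{equation}
Between vectors, \emph{the sign $\equiv$ means congruence modulo $p\Theta$}. Note
that $\eps x\equiv0$ implies $\bar x=0$, that $m_0\equiv0$, and that
$\bar m_1=0$. The two identities now give
\begin{gather}
m_n\equiv S_n\ph x_0+nS_{n-1}\ph x_1+\tbinom n2S_{n-2}\ph x_2,\label{A1}\\
m_r\equiv w_0,\qquad m_{r-1}=w_1-\eps\,\ph w_1,\qquad
\bar m_{r-i}=-\ph\bar y_i\quad(i\ge2).\label{B1}
\end{gather}
By \eqref{Xn}, \eqref{taction} and \eqref{small}, the series $X$ acts as follows:
\begin{equation}\label{Xaction}
\begin{gathered}
X^nm_n=n!\,\alpha x_0,\qquad X^{n-1}m_n=n!\,\eps x_1,\\
Xx_0=0,\qquad Xx_1=px_0,\qquad Xx_2=2px_1,\\
Xw_0\in rw_1+p\fm\Theta,\qquad Xw_1\equiv(r-1)w_2,\qquad Xw_2\equiv0 .
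\end{gathered}
\end{equation}
We use \eqref{A1}--\eqref{Xaction} freely. For any $x\in\Pi$ we also have
\begin{equation}\label{Xp}
X^p\ph x=\ph(Xx)-pUX\ph x .
\end{equation}
Hence $X^p\ph x_l\equiv0$ for $l\le2$. So the coefficients in \eqref{A1} matter
only modulo $(p,X^p)$, where Lemma~\ref{S} applies.

\begin{lemma}\label{first}
Let $2\le c\le p$ and $c<n\le r$, with $(p-1)\mid n-c$. Then
\[
Xm_n-(c-1)m_{n-1}-m_{c-1}\equiv
\begin{cases}
(n-1)\ph x_1-(n-1)^2X\ph x_2&\text{if }c=2,\\
(n-1)(n-2)\ph x_2+\beta S_0\,\ph x_2&\text{if }c=3,\\
\beta S_{c-3}\,\ph x_2&\text{if }c\ge4,
\end{cases}
\]
for some $\beta\in\Z$. For $(n,c)=(r,b)$, the left side is congruent to
\[
(r-b+1)w_1+(b-1)\eps\,\ph w_1-m_{b-1}.
\]
\end{lemma}

\begin{proof}
Expand the left side by \eqref{A1}. The coefficients of $\ph x_0$, $\ph x_1$ and
$\ph x_2$ are
\begin{gather*}
XS_n-(c-1)S_{n-1}-S_{c-1},\\
nXS_{n-1}-(c-1)(n-1)S_{n-2}-(c-1)S_{c-2},\\
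\tbinom n2XS_{n-2}-(c-1)\tbinom{n-1}2S_{n-3}-\tbinom{c-1}2S_{c-3}.
\end{gather*}
Substitute $S_{n-i}=S_{c-i}$ for $i<c$, $S_{n-c}=S_0-1$ and $S_{n-c-1}=S_{p-2}$,
and apply Lemma~\ref{S}. The first coefficient becomes $0$ if $c<p$. If $c=p$ it
becomes $S_0$, and $S_0\ph x_0=m_0\equiv0$. The second becomes $n-1$ if $c=2$, and
$0$ otherwise. The third takes the stated value; for $c=2$, use
$\binom n2+\binom{n-1}2=(n-1)^2$. The last assertion follows from \eqref{B1} and
\eqref{Xaction}.
\end{proof}

\section{$r\equiv2 \bmod (p-1)$}\label{b2}

In this section and the next we use Lemma~\ref{first} to study $\bar x_1$.

\begin{prop}\label{propb2}
Let $b=2$.
\begin{enumerate}
\item[(i)] If $p\nmid r(r-1)$, then $\bar x_1=0$.
\item[(ii)] If $p\mid r-1$, then $\bar x_1=-X^{p(p-1)}\ph^2\bar x_1$.
\item[(iii)] If $p\mid r$, then $\bar x_1=-X^{p-1}\ph^2\bar x_1$.
\end{enumerate}
\end{prop}

\begin{proof}
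Lemma~\ref{first} gives
\begin{equation}\label{eq2a}
(r-1)(w_1-\ph x_1)+\eps(\ph w_1-x_1)\equiv-(r-1)^2X\ph x_2 .
\end{equation}
In particular $\bar w_1=\ph\bar x_1$ if $p\nmid r-1$. On the other hand,
$\bar w_1=\bar m_{r-1}-\bar m_1$, so by \eqref{A1}
\begin{equation}\label{eq2b}
\bar w_1=\bigl((r-2)X^{p-1}-(r-1)\bigr)\ph\bar x_1 .
\end{equation}

(i) Comparing the two expressions for $\bar w_1$, we see that $\ph\bar x_1$ is
killed by the unit $r-(r-2)X^{p-1}$.

(ii) Here \eqref{eq2a} gives $\bar x_1=\ph\bar w_1$, and \eqref{eq2b} gives
$\bar w_1=-X^{p-1}\ph\bar x_1$.

(iii) Multiplying \eqref{eq2a} by $X^{p-1}$ gives
$X^{p-1}\ph x_1\equiv-\eps X^{p-1}\ph w_1$. Also
$2S_1\ph x_0\equiv Xm_r\equiv rw_1\equiv0$, so
$\eps x_1=m_1\equiv X^{p-1}\ph x_1$. Hence
$\bar x_1=-X^{p-1}\ph\bar w_1=-X^{p-1}\ph^2\bar x_1$.
\end{proof}

\section{$r\equiv b \bmod (p-1)$, with $3\le b\le p$}\label{b3}

\begin{prop}\label{propb3}
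Let $3\le b\le p$.
\begin{enumerate}
\item[(i)] We have $(b-2)!\,\bar x_1=X^{b-2}\ph\bar w_1$.
\item[(ii)] If $b<p$ and $p\mid r-b$, then $\bar x_1=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Multiply the congruence of Lemma~\ref{first} for $(n,c)=(r,b)$ by $X^{b-2}$,
and note that $X^{b-2}S_{b-3}\in(p,X^p)$. If $b\ge4$, then $X^{b-2}w_1\equiv0$, and
we obtain $(b-1)\eps X^{b-2}\ph w_1\equiv(b-1)!\,\eps x_1$, as required. If $b=3$,
we obtain
\begin{equation}\label{eq3}
\eps(x_1-X\ph w_1)\equiv\tbinom{r-1}2\,\eta\,(y_2-X\ph m_2).
\end{equation}
In this case, read Lemma~\ref{first} in $\bar\Theta$. For $(n,c)=(r,3)$ it gives
$\bar m_2=(r-2)\bar w_1$. For $(n,c)=(r-1,2)$ it gives
$-\bar m_{r-2}=(r-2)\ph\bar x_1$, because $X\bar m_{r-1}=X\bar w_1=0$. By
\eqref{B1}, this says that $\bar y_2=(r-2)\bar x_1$. So \eqref{eq3} becomes
\[
\kappa\,(x_1-X\ph w_1)\in\tbinom{r-1}2\eta\,\fm\Theta+p\Theta,\qquad
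\text{where }\ \kappa=\eps-\tbinom{r-1}2(r-2)\eta .
\]
It remains to check that
\begin{equation}\label{kappa}
v(\kappa)=\min\bigl\{v(\eps),\,v\bigl(\tbinom{r-1}2\eta\bigr)\bigr\},
\end{equation}
for then $x_1-X\ph w_1\in\fm\Theta$. This is clear if $p\mid\binom{r-1}2$, as
$v(\eps)<1$. Otherwise $\binom{r-1}2(r-2)$ is a unit, and the two terms of
$\kappa$ have distinct valuations unless $v(\alpha)=\frac32$. In that case
\eqref{hyp} says that $v(p\alpha\kappa)=3$, which is \eqref{kappa}.

(ii) By \eqref{A1} we have $m_b\equiv m_r\equiv w_0$, so
$b!\,\eps x_1\equiv X^{b-1}w_0$. If $b\ge4$, the right side lies in $p\Theta$ and
we are done. If $b=3$, it is congruent to $6\eta y_2$, and $\bar y_2=\bar x_1$ by
the proof of (i). Since $\kappa$ is congruent to $\eps-\eta$ mod $p$, we get
$\kappa x_1\in\eta\fm\Theta$. Now apply \eqref{kappa}.
\end{proof}

\section{A congruence modulo $p^2$}\label{second}

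We now study $\bar x_0$, for all $b$ at once. Put
\[
\delta=\binom rb\frac{p^b}{\alpha},\qquad
P=x_0+\frac{X^b}{b!}\,\ph w_0,\qquad Q=y_b+\frac{X^b}{b!}\,\ph m_b .
\]
Clearly $b!\,P$ and $b!\,Q$ lie in $\Theta$. If $b=p$ and $p\mid r$, then $P$ and
$Q$ themselves lie in $\Theta$. Indeed, $Xw_0\in rw_1+p\fm\Theta$ and
$Xm_p=pm_{p-1}+\alpha x_0$, so \eqref{Xp} and Wilson's theorem give
\begin{equation}\label{PQ}
\bar P=\bar x_0-\frac rp\,\ph\bar w_1+UX\ph\bar w_0,\qquad
\bar Q=\bar y_p-\ph\bar m_{p-1}+UX\ph\bar m_p .
\end{equation}

\begin{lemma}\label{secondlemma}
There is a $z\in\Theta$, with
$\bar z\in\bar\Lambda^\times\ph\bar x_0+\bar\Lambda\,\ph\bar x_1$, such that
\[
\alpha P-\delta Q+\frac{p(r-b)}{b!}\,z\in p^2\Theta .
\]
\end{lemma}

\begin{proof}
Compare \eqref{A} for $n=r$ and $n=b$. Since $S_{r-b}=S_0-1$, we get
\begin{equation}\label{compare}
m_r=m_b-\delta\,\ph m_b+\sum_{l=1}^r\rho_lS'_l\,\ph x_l,\qquad
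\rho_l=\binom rl-\binom bl\in\frac{r-b}{l!}\,\Z ,
\end{equation}
where $S'_l=S_{b-l}$ for $l\le b$ and $S'_l=S_{r-l}$ for $l>b$. Define $z_l$ by
$p(r-b)z_l=\rho_lX^bS'_l\,\ph x_l$, and put $z=\sum_l z_l$. We examine the terms in
turn.
\begin{itemize}
\item For $l=1$, we have $\rho_1=r-b$ and $X^bS'_1\in X^p\Lambda^\times$. By
\eqref{Xp}, $z_1\in\Lambda^\times(\ph x_0-UX\ph x_1)$.
\item For $l=2$, we have $X^bS'_2\in(p,X^p)$. By \eqref{Xp},
$z_2\in\Lambda\ph x_1+\Lambda\ph x_2\subset\Lambda\ph x_1+\fm\Theta$.
\item For $l\ge3$, we have $v(l!)\le l-3$ unless $l=p=3$. With this exception,
\eqref{small} gives $z_l\in\fm\Theta$.
\item For $l=p=3$, the series $X^bS'_3$ is divisible by $X^3$, since $S'_3=S_1$
when $b=2$. As $Xx_3=9x_2+27x_0$, \eqref{Xp} and \eqref{small} give
$X^3\ph x_3\in9\fm\Theta$. So again $z_3\in\fm\Theta$.
\end{itemize}
Thus $z$ has the required form. Now multiply \eqref{compare} by $X^b/b!$, and use
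$m_r=w_0-\alpha\,\ph w_0$. The result is
\[
\frac{X^b}{b!}\,w_0=\alpha P-\delta\,\frac{X^b}{b!}\,\ph m_b+\frac{p(r-b)}{b!}\,z .
\]
By \eqref{Xn} and \eqref{taction}, the left side equals
$\binom rbw_b=\delta y_b$ plus integer multiples of the $w_i/b!$ with
$i\ge b+p-1$. By \eqref{small}, these lie in $(p^b/b!)\Theta\subset p^2\Theta$.
\end{proof}

The type of $r$ decides which part of this congruence dominates.

\begin{prop}\label{dichotomy}
\leavevmode
\begin{enumerate}
\item[(i)] If $r$ has type I, then $P\in\fm\Theta$.
\item[(ii)] If $r$ has type II, then $\ph\bar x_0\in\bar\Lambda\,\ph\bar x_1$ and
$\bar x_1\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Here $P,Q\in\Theta$. We have $(r-b)\bar x_1=0$: for $b\ge3$ this is trivial,
and for $b=2$ it follows from Proposition~\ref{propb2}(i). So \eqref{A1} and
\eqref{B1} give
\[
\bar w_0=\bar m_r=\bar m_b,\qquad
\ph\bar y_b=-\bar m_{r-b}=(1-S_0)\ph\bar x_0=\ph\bar x_0 .
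\]
If $b=p$, they also give $\bar w_1=\bar m_{p-1}$, and $r/p$ is $1$ mod $p$. Using
\eqref{PQ} when $b=p$, we conclude that $\bar P=\bar Q$.

Next, $v(\alpha-\delta)=\min\{v(\alpha),v(\delta)\}$. Indeed, $v(\delta)<1$ if
$b=2$, and $v(\delta)>2$ if $b\ge4$. If $b=3$, then $\binom r3$ and
$\binom{r-1}2(r-2)$ are both $1$ mod $p$. So $v(\delta)=3-v(\alpha)$, and
\eqref{hyp} rules out cancellation when $v(\alpha)=\frac32$.

Finally, the coefficient of $z$ in Lemma~\ref{secondlemma} is divisible by $p$ if
$b=2$, and by $p^2$ if $b\ge3$. In both cases it lies in $(\alpha-\delta)\fm$, as
does $p^2$. Hence $(\alpha-\delta)P\in(\alpha-\delta)\fm\Theta$.

(ii) Here $\alpha,\delta\in p\fm$ and $v(r-b)\le v(b)$. (For $b=2$, both statements
use $p\mid r(r-1)$.) If $v(r-b)=0$, multiply the congruence of
Lemma~\ref{secondlemma} by $b!/p$. Otherwise $b=p$ and $v(r-b)=1$, so
$P,Q\in\Theta$, and we multiply it by $1/p$. Either way we find $\bar z=0$, so
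$\ph\bar x_0\in\bar\Lambda\,\ph\bar x_1$. By Lemma~\ref{normalize}, this forces
$\bar x_1\ne0$.
\end{proof}

\section{The irreducible cases}

\begin{theorem}\label{thmII}
If $r$ has type II, then $\Vbar\cong\ind(\omega_2^{b+p})$.
\end{theorem}

\begin{proof}
By Proposition~\ref{dichotomy}(ii), $\bar x_1\neq0$. We apply
Proposition~\ref{criterion}(i) to it, with $a=2$. If $b=2$,
Proposition~\ref{propb2} gives $j=p$ or $j=1$, so $n=p+2$ or $n=2p+1$. These yield
the same representation, as $\omega_2^{p(p+2)}=\omega_2^{2p+1}$.

Let $b\ge3$. By \eqref{A1} and Proposition~\ref{dichotomy}(ii),
$\bar w_1=\bar m_{r-1}$ lies in $\bar\Lambda\,\ph\bar x_1$. This module is spanned
by the vectors $X^s\ph\bar x_1$ with $0\le s\le p-1$, on which $\Delta$ acts by
$\omega^{s-2}$. Since $\Delta$ acts on $\bar w_1$ by $\omega^{-b}$, we have
$\bar w_1=cX^{p+1-b}\ph\bar x_1$ for some $c\in\F$. By
Proposition~\ref{propb3}(i),
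\[
(b-2)!\,\bar x_1=cX^{b-2+p(p+1-b)}\ph^2\bar x_1=cX^{(p-1)(p+2-b)}\ph^2\bar x_1 .
\]
In particular $c\ne0$. So $j=p+2-b$ and $n=b+p$.
\end{proof}

\begin{theorem}\label{thmI}
If $r$ has type I and $b<p$, then $\Vbar\cong\ind(\omega_2^{b+1})$.
\end{theorem}

\begin{proof}
By Propositions~\ref{propb2}(i) and \ref{propb3}(ii), $\bar x_1=0$. Hence
$\bar x_0\ne0$ and $\bar w_0=S_b\,\ph\bar x_0$. Proposition~\ref{dichotomy}(i)
gives
\[
b!\,\bar x_0=-X^b\ph\bar w_0=-X^b\ph(S_b)\,\ph^2\bar x_0 .
\]
In $\bar\Lambda$, the series $X^b\ph(S_b)$ vanishes to order
$b+p(p-1-b)=(p-1)(p-b)$. So Proposition~\ref{criterion}(i) applies with $a=1$,
$j=p-b$ and $n=b+1$.
\end{proof}

\section{The reducible case}

\begin{theorem}\label{thmred}
If $b=p$ and $p^2\mid r-p$, then
$\Vbar\cong\unr(\sqrt{-1})\,\omega\oplus\unr(-\sqrt{-1})\,\omega$.
\end{theorem}

\begin{proof}
By Proposition~\ref{dichotomy}(i) and \eqref{PQ},
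\begin{equation}\label{last}
\bar x_0=\ph\bar w_1-UX\ph\bar w_0 .
\end{equation}
Since $p\mid r$ and $\bar m_1=0$, \eqref{A1} gives
$\bar w_0=S_1\ph\bar x_0=-X^{p-1}\ph\bar x_1$. Multiply \eqref{last} by $X^{p-2}$,
which kills $\bar x_0$. By Proposition~\ref{propb3}(i) and Wilson's theorem, we
obtain
\[
\bar x_1=X^{p-2}\ph\bar w_1=UX^{p-1}\ph\bar w_0=-UX^{p^2-1}\ph^2\bar x_1 .
\]
If $\bar x_1\ne0$, then Proposition~\ref{criterion}(ii) applies with $a=2$ and
$j=p+1$. If $\bar x_1=0$, then $\bar x_0\neq0$, $\bar w_0=0$ and
$\bar w_1=(S_0-1)\ph\bar x_0=-\ph\bar x_0$. In this case \eqref{last} reads
$\bar x_0=-\ph^2\bar x_0$, and Proposition~\ref{criterion}(ii) applies with $a=1$
and $j=0$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
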